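\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\bj}{\mathbf j}
\newcommand{\bG}{\mathbf G}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\OPN}{\operatorname{Op}_N}

\begin{document}

\title[The Gaussian law in short windows]{The Gaussian law for matrix elements of the quantum cat map in short windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

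\begin{abstract}
We consider sums of matrix elements of the quantum cat map, at a prime level $N$, over a random spectral window of length $1/L$. Rosenzweig showed that their normalized third moment vanishes when $L/N^{2/3}\to\infty$, and conjectured that they are Gaussian. We compute all the moments and prove the Gaussian law, with a rate, for $L=N^{1-o(1)}$. For almost all maps modulo $N$ the third moment vanishes as soon as $L\to\infty$, and the Gaussian law also holds for $L=N^{o(1)}$. For a fixed map and slowly growing $L$ the law holds for almost all primes, but fails along an infinite set of primes.
\end{abstract}
\maketitle

\section{Introduction}
In a quantized chaotic system most diagonal matrix elements of an observable are close to its classical mean, and the deviations are expected to resemble independent random variables. One test of this picture is to add the matrix elements whose eigenvalues lie in a short window, and to ask for a central limit theorem. We prove such theorems for the quantum cat map.

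\subsection{The model}
Let $A\in SL_2(\bZ)$ be hyperbolic with $A\equiv I\pmod 2$. Throughout, $N$ is a prime not dividing $D=(\tr A)^2-4$. We put $\eps=(\frac DN)$, which is $1$ for split primes and $-1$ for inert primes. The order $r=\ord(A,N)$ of $A$ modulo $N$ divides $N-\eps$. Let $U$ be the quantization of $A$, and let $\psi_1,\dots,\psi_N$ be an orthonormal eigenbasis, with $U\psi_j=e(\theta_j)\psi_j$.

Fix a real $f\in C^\infty(\mathbb T^2)$ of mean zero. Fix also a real function $h$ of bounded variation, supported in $[-\frac12,\frac12]$, with $\int h^2=1$. The main example is the indicator function of this interval. For $L\ge1$ let $h_L(\theta)=\sum_{m\in\bZ}h(L(\theta-m))$, and set
$$
P(\theta)=\sum_{j=1}^Nh_L(\theta-\theta_j)\langle\OPN(f)\psi_j,\psi_j\rangle,\qquad S(\theta)=\sqrt L\,P(\theta).
$$
We view $S$ as a random variable, with $\theta$ uniform on $\mathbb R/\bZ$. On average the window contains $H=N/L$ eigenvalues.

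Let $Q(n)=\omega(n,nA)$, where $\omega$ is the standard symplectic form, and put
$$
f^\sharp(\nu)=\sum_{Q(n)=\nu}(-1)^{n_1n_2}\hat f(n),\qquad V=\sum_{\nu\ne0}f^\sharp(\nu)^2,\qquad X_f=\sum_{\nu\ne0}f^\sharp(\nu)\tr g_\nu .
$$
Here the $g_\nu$ are independent Haar distributed elements of $SU(2)$. The variable $X_f$ is the model of Kurlberg and Rudnick \cite{KR} for one normalized Hecke matrix element.

Suppose that $L<2r$. Kurlberg, Rosenzweig and Rudnick \cite{KRR} showed that the variance of $S$ tends to $V$ when $L/\sqrt N\to\infty$. Rosenzweig \cite[Theorems 1 and 7.1]{Ro} proved
\begin{equation}\label{eq:Ro}
\int_0^1S(\theta)^3\,d\theta\ll N/L^{3/2},
\end{equation}
which is $o(1)$ when $L/N^{2/3}\to\infty$. He conjectured that $S$ is Gaussian. For $L=N^{1-o(1)}$ and $L=o(r)$ he stated this as a consequence of an independence conjecture for a family of exponential sums \cite[Conjecture 4.2 and Theorem 9.1]{Ro}. Katz \cite[Ch.~14]{Ka} later proved the Sato--Tate law for these sums.

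\subsection{Results}
We first extend \eqref{eq:Ro} to all moments. Let $X_1,X_2,\dots$ be independent copies of $X_f$, independent of $\theta$, and set
$$
Z=\frac{\sqrt{LN}}{N-\eps}\sum_{j=1}^{N-\eps}h_L(\theta-j/r)X_j .
$$
By an \emph{arc} we mean an interval of $\mathbb R/\bZ$ whose length is a positive multiple of $1/r$.

\begin{thmm}\label{thm:moments}
There is $C=C(A,f,h)$ such that for all primes $N\nmid D$, all $1\le L<2r$ and all $k\ge1$,
$$
\Big|\int_0^1S(\theta)^k\,d\theta-\bE Z^k\Big|\le\frac{(CH)^{k/2}}{\sqrt N}.
$$
The same holds for the mean of $S^k$ over any arc $I$, with the right side multiplied by $|I|^{-1}\log N$.
\end{thmm}

Since $Z$ is symmetric, the case $k=3$ is \eqref{eq:Ro}.

\begin{thmm}\label{thm:gauss}
Assume $V>0$. For all primes $N\nmid D$ and all $1\le L<2r$, uniformly in $y$,
\begin{multline*}
\operatorname{meas}\{\theta:S(\theta)\le y\sqrt V\}=\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-s^2/2}\,ds\\
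+O\Big(\sqrt{\frac{\log(2+H)}{\log N}}+\frac1{\sqrt H}+\frac Lr\Big).
\end{multline*}
In particular $S$ is asymptotically Gaussian if $L=N^{1-o(1)}$ and $L=o(r)$. The term $L/r$ can be omitted if $h$ is the indicator function and $r/L\in\bZ$. For fixed $\eta>0$, the estimate also holds when $\theta$ is uniform on any arc of length at least $N^{-1/2+\eta}$.
\end{thmm}

Thus the conditional theorem of \cite{Ro} holds unconditionally, at split and inert primes, and locally in the spectrum.

It is natural to ask whether the lower bounds on $L$ can be replaced by $L\to\infty$. For the third moment we prove this for almost all maps. The function $S$ depends only on the class of $A$ in
$$\mathcal G_N=\{A\in SL_2(\bF_N):\tr A\ne\pm2\},$$
and every class occurs.

\begin{thmm}\label{thm:typical}
Let $N$ be an odd prime and let $A$ be uniformly distributed in $\mathcal G_N$.
\begin{enumerate}
\item[(a)] For every $L\ge1$, the probability that $L<2\ord(A,N)$ and
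$$\Big|\int_0^1S(\theta)^3\,d\theta\Big|>L^{-1/33}$$
is $O_{f,h}(L^{-1/33})$.
\item[(b)] Let $N\to\infty$ and $L\to\infty$ with $L=N^{o(1)}$. Outside a set of $A$ of probability $o(1)$, the law of $S$ tends to the centered Gaussian of variance $\frac12\sum_n|\hat f(n)+\hat f(-n)|^2$.
\end{enumerate}
\end{thmm}

For a fixed map, the Gaussian law cannot hold in the whole range at every prime.

\begin{thmm}\label{thm:fixed}
Fix $A$, and let $L=L(N)\to\infty$.
\begin{enumerate}
\item[(a)] If $L=o(\log N)$, then the law of $S$ tends to the centered Gaussian of variance $V$ along a set of primes of relative density one.
\item[(b)] There is an infinite set of split primes, depending only on $A$, along which $S\to0$ in measure whenever $L=o(\sqrt{\log N})$.
\end{enumerate}
\end{thmm}

We do not prove the Gaussian law for $L=N^\alpha$ with $0<\alpha<1$ fixed. In section \ref{sec:disc} we show that its analogue over general finite fields is false for exponents arbitrarily close to $1$. In that generality the range $N^{1-o(1)}$ is best possible.

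Section \ref{sec:family} proves Rosenzweig's independence conjecture, using Katz's theory of convolution. Rojas-Le\'on \cite{RL} has used convolution to prove independence of shifted Gauss sums. The passage from independence to Theorem \ref{thm:gauss} follows Davenport--Erd\H os \cite{DE}, Lamzouri \cite{La} and Perret-Gentil \cite{PG}. For wide windows we compare $S$ with a random Fourier series of Salem--Zygmund type, as Harper \cite{Ha} does for character sums; he also finds exceptional moduli. Theorem \ref{thm:typical}(a) rests on a bound for points of geometric progressions on a pencil of conics, proved in section \ref{sec:third}.

\section{Background}
\subsection{The trace formula}
We write $e_N(x)=e(x/N)$ for $x\in\bF_N$, and
$$R(x)=\frac{1+x}{1-x},\qquad\text{so that}\quad R(1/x)=-R(x).$$
Recall that $\OPN(f)=\sum_n\hat f(n)T_N(n)$. The operator $T_N(n)$ is unitary, and its trace is $\pm N$ if $n\equiv0\pmod N$ and $0$ otherwise.

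The centralizer of $A$ in $SL_2(\bF_N)$ is cyclic of order $N-\eps$ and can be quantized multiplicatively. In the resulting representation one character has multiplicity $1+\eps$, and all the others have multiplicity one \cite[proof of Lemma 7]{KR}. Twisting by the inverse of the exceptional character, we may assume that $U^r=I$ and that $\tr U^t=\eps$ for $r\nmid t$. This change of phase only translates $\theta$.

Let $\lambda\in\bF_{N^2}$ be an eigenvalue of $A$, and put
\begin{equation}\label{eq:rho}
\kappa=\frac1{2(\lambda^{-1}-\lambda)},\qquad
\rho_t=\kappa R(\lambda^t)=\frac{\lambda^t-\lambda^{-t}}{\lambda-\lambda^{-1}}\cdot\frac1{2(\tr A^t-2)} .
\end{equation}
In our normalization the formula of \cite[Lemma 2.3 and \S2.4]{KRR}, which is based on work of Kelmer, reads
\begin{equation}\label{eq:trace}
\tr\big(T_N(n)U^{-t}\big)=\eps(-1)^{n_1n_2}e_N\big(Q(n)\rho_t\big)\qquad(r\nmid t).
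\end{equation}

\subsection{Window sums}
Expanding $h_L$ in a Fourier series gives
\begin{equation}\label{eq:fourier}
S(\theta)=\frac1{\sqrt L}\sum_{t\in\bZ}\hat h(t/L)\,b_t\,e(t\theta),\qquad b_t=\tr\big(\OPN(f)U^{-t}\big).
\end{equation}
Here $\hat h(y)\ll(1+|y|)^{-1}$, and $\hat h'$ is bounded. For every $t$ we have $|b_t|\le\sum_n|n||\hat f(n)|$. Parseval's identity and the definition of $S$ give respectively
\begin{equation}\label{eq:norms}
\|S\|_2\le\sum_n|n||\hat f(n)|,\qquad \|S\|_\infty\ll N\sqrt L\sum_n|\hat f(n)| .
\end{equation}

\subsection{Averaging over maps}
If $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then $Q(n)=bn_1^2+(d-a)n_1n_2-cn_2^2$. So as $A\in\mathcal G_N$ runs over the matrices of a given trace, $Q$ runs once over the forms of discriminant $D$, while $\lambda$, $r$ and $\rho_t$ stay fixed.

\begin{lem}\label{lem:quadric}
There are $N^2+O(N)$ binary quadratic forms over $\bF_N$ of a given discriminant $D\ne0$. If $\ell$ is a nonzero linear functional on the space of forms, the mean of $e_N(\ell(Q))$ over them is $O(1/N)$.
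\end{lem}
\begin{proof}
These forms are the affine points of a smooth quadric surface which is not tangent to the plane at infinity. Hence at most two of the parallel planes $\ell=z$ are tangent to it. A tangent plane contains $O(N)$ of the points, and each of the other planes contains $N+O(1)$. Now sum over $z$.
\end{proof}

\section{Background on exponential sums}
Consider a one dimensional torus over $\bF_q$, split or not. A perverse sheaf on it is \emph{negligible} if all its geometric constituents are shifted Kummer sheaves $\cL_\chi[1]$. Let $\mathcal P$ be the category of perverse sheaves which geometrically have no nonzero negligible subobject or quotient. We use the following results of Gabber--Loeser and Katz; see \cite[Ch.~2--6 and Theorem 8.2]{Ka}.
\begin{enumerate}
\item[(K1)] For $\cM\in\mathcal P$, convolution with compact supports $\cM*_!(\cdot)$ is an exact functor on perverse sheaves, and it preserves negligible objects. For $\cM,\cM'\in\mathcal P$, the middle convolution $\cM*\cM'\in\mathcal P$ is a quotient of $\cM*_!\cM'$ with negligible kernel.
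\item[(K2)] Both over $\bF_q$ and over $\overline\bF_q$, the category $(\mathcal P,*)$ is neutral Tannakian. Its unit is $\delta_1$, the dual is the pullback of the Verdier dual by $x\mapsto1/x$, and the dimension is the Euler characteristic. So each object has groups $G_{\rm geom}\subset G_{\rm arith}$.
\item[(K3)] A geometrically irreducible object which is pure of weight zero and has finite $G_{\rm geom}$ is punctual.
\end{enumerate}
Convolution with $\delta_c$ is translation by $c$. By (K3), applied over a finite extension, a character of order two of the group $G_{\rm geom}$ of a pure object of weight zero corresponds to $\delta_{-1}$.

We also use two standard facts. A perverse sheaf $\cK$ on a smooth curve has cohomology only in degrees $-1$ and $0$, and the stalks of $\mathcal H^{-1}(\cK)$ have dimension at most its generic rank. By Deligne \cite{De}, a $!$-convolution $\cK$ of objects of weight zero has weights $\le0$, so that $\mathcal H^{-1}(\cK)$ has weights $\le-1$.

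\section{Independence in a family of exponential sums}\label{sec:family}
Let $q$ be an odd prime power, let $\eps=\pm1$, and let
$$\cC=\{x\in\bF_{q^2}^*:x^q=x^\eps\}.$$
This is the group of rational points of the split or the nonsplit torus. Fix $\kappa\ne0$ with $\kappa^q=\eps\kappa$. Then $\kappa R$ is a rational function on the torus defined over $\bF_q$. Fix a nontrivial additive character $\psi$ of $\bF_q$. For $a\in\bF_q^*$ and a character $\chi$ of $\cC$, put
$$
Y(a,\chi)=-\frac1{\sqrt q}\sum_{1\ne x\in\cC}\chi(x)\psi(a\kappa R(x)).
$$
These numbers are real, and $|Y|\le2$ by Weil's bound. For $\eps=1$ they are, up to sign, the normalized sums of \cite[\S4]{Ro}. Let $X_{a,\chi}$ be independent Sato--Tate variables, one for each pair $(a,\chi)$.

\begin{thm}\label{thm:indep}
For any pairs $(a_i,\chi_i)$, $1\le i\le k$, not necessarily distinct, and any $c\in\cC$,
$$
\Big|\frac1{|\cC|}\sum_\chi\overline\chi(c)\prod_{i=1}^kY(a_i,\chi_i\chi)-\mathbf 1_{c=1}\,\bE\prod_{i=1}^kX_{a_i,\chi_i}\Big|\le\frac{k2^{k-1}}{\sqrt q}.
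$$
\end{thm}

The case $c=1$, $\eps=1$ gives \cite[Conjecture 4.2]{Ro}. It contains the third and fifth moment estimates on which the two main theorems of that paper rest.

\begin{proof}
Let $\cM_{a,\chi}$ be $(\cL_\chi\otimes\cL_{\psi(a\kappa R)})(1/2)[1]$, extended by zero at $x=1$. The underlying sheaf has rank one, is tame at $0$ and $\infty$, and has Swan conductor $1$ at $x=1$. So $\cM_{a,\chi}$ lies in $\mathcal P$, is geometrically irreducible and pure of weight zero, and has dimension $2$. It is self-dual over $\bF_q$, since $R(1/x)=-R(x)$.

\emph{The group of one object.} This step is as in \cite[Ch.~14]{Ka}. The group $G_{\rm geom}$ is an irreducible subgroup of $SL_2$ or of $O_2$, and it is infinite by (K3). If it were not $SL_2$, the representation would be induced from a subgroup of index two. It would then be isomorphic to its twist by a character of order two. So $\cM_{a,\chi}$ would be geometrically isomorphic to its translate by $-1$. This is impossible, as its only singular point on the torus is $1$. Hence $G_{\rm geom}=SL_2$. The self-duality is therefore symplectic, and $G_{\rm arith}=SL_2$ as well.

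\emph{The group of several objects.} Take the direct sum of the objects attached to $m$ distinct pairs. Its geometric group is a subgroup of $SL_2^m$ which maps onto each factor. If it is a proper subgroup, then by the Goursat--Kolchin--Ribet criterion \cite[Ch.~13]{Ka} two of the summands differ by a twist by a character. Comparing determinants shows that this character has order at most two. Thus for two distinct pairs, $\cM_{a,\chi}$ is geometrically the translate of $\cM_{a',\chi'}$ by $\pm1$. The position of the singularity forces the sign $+$. Then $\cL_{\psi((a-a')\kappa R)}$ is tame at $1$, so $a=a'$. Finally $\cL_{\chi/\chi'}$ is geometrically constant, so $\chi=\chi'$. This contradiction shows that $G_{\rm geom}=G_{\rm arith}=SL_2^m$.

\emph{The main term.} Let $\cK=\cM_{a_1,\chi_1}*_!\cdots*_!\cM_{a_k,\chi_k}$. By orthogonality of characters, the average in the theorem is the trace of Frobenius on the stalk of $\cK$ at $c$. By (K1) and induction, $\cK$ is perverse and maps onto the corresponding middle convolution $\cK'$ with negligible kernel. Negligible objects are concentrated in degree $-1$, so $\mathcal H^0(\cK)=\mathcal H^0(\cK')$.

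Decompose $\cK'$ as a representation of $SL_2^m$. The trivial representation occurs $\mu=\bE\prod_iX_{a_i,\chi_i}$ times. Every other summand is geometrically irreducible of dimension at least two. Such a summand is not punctual, so it is concentrated in degree $-1$. Hence $\mathcal H^0(\cK)=\delta_1^{\oplus\mu}$, with trivial action of Frobenius. This gives the main term.

\emph{The error term.} The contribution of $\mathcal H^{-1}(\cK)$ is at most $d_kq^{-1/2}$ in absolute value, where $d_k$ is its generic rank. Let $\cK_0$ be the $!$-convolution of the first $k-1$ factors, which has Euler characteristic $2^{k-1}$. The stalk of $\cK$ at a general point $y$ is, up to a shift, the compactly supported cohomology of $\cK_0$ twisted by a sheaf of rank one. This sheaf is tame at $0$ and $\infty$ and lisse outside $y$. At $y$ it vanishes and has Swan conductor $1$, while $\cK_0$ is lisse there. The Euler--Poincar\'e formula gives $d_k=2^{k-1}+2d_{k-1}$. Since $d_1=1$, we get $d_k=k2^{k-1}$.
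\end{proof}

\section{Proof of Theorems \ref{thm:moments} and \ref{thm:gauss}}
\subsection{Moments}
Discard the frequencies with $|Q(n)|\ge N/2$. They satisfy $|n|\gg\sqrt N$. By \eqref{eq:norms} and the decay of $\hat f$, this changes $S$ by $O(1/N)$ uniformly, and likewise $Z$. We shall see that the truncated variables are $O(\sqrt H)$. Since $H\gg1$, the resulting change in the $k$-th moments is acceptable. The remaining values $\nu=Q(n)$ are nonzero, because $Q$ is anisotropic over $\mathbb Q$. They stay nonzero and distinct modulo $N$.

Apply section \ref{sec:family} with $q=N$, $\psi=e_N$, and $\kappa$ as in \eqref{eq:rho}. Note that $\lambda\in\cC$ has order $r$. Define $\theta_\chi$ by $\chi(\lambda)=e(\theta_\chi)$. Each value $j/r$ is taken by $|\cC|/r$ characters. The projector onto the eigenspace of $U$ with eigenphase $j/r$ is $\frac1r\sum_{t\bmod r}e(jt/r)U^{-t}$. So \eqref{eq:trace} and orthogonality give
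\begin{equation}\label{eq:spectral}
S(\theta)=-\eps\frac{\sqrt{LN}}{N-\eps}\sum_\chi h_L(\theta-\theta_\chi)\sum_\nu f^\sharp(\nu)Y(\nu,\chi).
\end{equation}
Since $L<2r$, only $O(H)$ characters contribute, each with a coefficient $O(H^{-1/2})$. Thus the coefficients of the $Y(\nu,\chi)$ have $\ell^1$-norm $O(\sqrt H)$. Replacing each $Y(\nu,\chi)$ by $X_{\nu,\chi}$ produces a variable with the law of $Z$ given $\theta$.

Fix $\theta$. For a character $\chi'$, replacing $\theta$ by $\theta+\theta_{\chi'}$ in \eqref{eq:spectral} is the same as replacing each $Y(\nu,\chi)$ by $Y(\nu,\chi\chi')$. Expand the $k$-th power and average over $\chi'$, using Theorem \ref{thm:indep} with $c=\lambda^t$. We obtain
\begin{equation}\label{eq:twisted}
\Big|\frac1r\sum_{j\bmod r}S(\theta+j/r)^ke(-jt/r)-\mathbf 1_{r\mid t}\,\bE(Z^k\mid\theta)\Big|\le\frac{(CH)^{k/2}}{\sqrt N}.
\end{equation}
Taking $t=0$ and integrating over $\theta$ proves the first assertion.

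Let $I=[\alpha,\alpha+J/r]$. Apply Fourier inversion to \eqref{eq:twisted}, together with the bound
$$\sum_{t\bmod r}\Big|\frac1J\sum_{0\le j<J}e(jt/r)\Big|\ll\frac rJ\log N.$$
This shows that the mean of $S(\theta+j/r)^k$ over $0\le j<J$ equals $\bE(Z^k\mid\theta)$ up to the stated error. Now average over $\theta\in[\alpha,\alpha+1/r]$, noting that $\bE(Z^k\mid\theta)$ has period $1/r$. This proves Theorem \ref{thm:moments}. \qed

\subsection{The Gaussian law}
We treat an arc of length at least $N^{-1/2+\eta}$; the whole circle is the case $\eta=\frac12$. Given $\theta$, the variable $Z$ is a sum of $O(H)$ independent symmetric terms, each of size $O(H^{-1/2})$. Its variance is
$$
V\,\frac N{N-\eps}\cdot\frac Lr\sum_{j\bmod r}h_L(\theta-j/r)^2=V+O(\delta)
$$
for almost all $\theta$. Here we may take $\delta=L/r$, since $h^2$ has bounded variation. If $h$ is the indicator function and $r/L\in\bZ$, we may take $\delta=1/N$.

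We may assume that $\delta$, $1/H$ and $\log H/\log N$ are small, as otherwise there is nothing to prove. For a small constant $c>0$ and $|\xi|\le c\sqrt H$ we have
$$\bE(e^{i\xi Z}\mid\theta)=\exp\big(-V\xi^2/2+O(\delta\xi^2+\xi^4/H)\big),$$
and hence
\begin{equation}\label{eq:cf1}
\big|\bE e^{i\xi Z}-e^{-V\xi^2/2}\big|\ll(\delta\xi^2+\xi^4/H)e^{-V\xi^2/4}.
\end{equation}
By Hoeffding's inequality, $\bE Z^k\le(C_1k)^{k/2}$ for even $k$.

Let $k$ be the largest even integer with $(CH)^{k/2}\le N^{\eta/2}$, so that $k\asymp\log N/\log H$. By Theorem \ref{thm:moments}, the moments of $S$ and $Z$ of order at most $k$ differ by $O(N^{-\eta/3})$. Taylor's formula with remainder of order $k$ gives
\begin{equation}\label{eq:cf2}
\big|\bE e^{i\xi S}-\bE e^{i\xi Z}\big|\ll N^{-\eta/3}|\xi|e^{|\xi|}+\big(C_2|\xi|/\sqrt k\big)^k .
\end{equation}
Put $\Xi=c\min(\sqrt k,\sqrt H)$, with $c\le1/(2C_2)$. By Esseen's inequality, the error in Theorem \ref{thm:gauss} is
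$$
\ll\frac1\Xi+\int_{-\Xi}^{\Xi}\big|\bE e^{i\xi S}-e^{-V\xi^2/2}\big|\frac{d\xi}{|\xi|}\ll\frac1\Xi+\delta+\frac1H+N^{-\eta/4}+2^{-k}.
$$
Here we used \eqref{eq:cf1}, \eqref{eq:cf2} and $\Xi\ll\sqrt{\log N}$. This is the required bound. \qed

\section{Proof of Theorem \ref{thm:typical}(a)}\label{sec:third}
We may assume that $N$ is large.

\subsection{Geometric progressions on level curves}
Let $\nu_1,\nu_2,\nu_3\in\bF_N^*$ satisfy $\nu_1+\nu_2+\nu_3\ne0$. Over $\overline\bF_N$, let $\Omega=\{(x,y)\in\Gm^2:x,y,xy\ne1\}$, and on $\Omega$ define
$$
\Phi(x,y)=\nu_1R(x)+\nu_2R(y)-\nu_3R(xy),\qquad \bG=(x\,\partial_x\Phi,\;y\,\partial_y\Phi).
$$
Let $\Gamma_z=\{\Phi=z\}$. All implied constants in this subsection are absolute. The following lemma is proved in the appendix.

\begin{lem}\label{lem:curves}
Each $\Gamma_z$ has at most two points with a given $x$. All but $O(1)$ values of $z$ are \emph{good}, meaning that $\Gamma_z$ is an irreducible rational curve such that:
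\begin{enumerate}
\item[(i)] on its smooth completion, $x$ has a simple zero at a point where $y\ne0,\infty$, and the same holds with $x$ and $y$ interchanged;
\item[(ii)] $\bG(\Gamma_z)$ is not contained in an affine line.
\end{enumerate}
\end{lem}

Let $\Lambda$ be the set of $\lambda\in\bF_{N^2}^*$ whose order $r$ divides $N-1$ or $N+1$ and is at least $N^{3/4}$. For $\bt\in\bZ^2$ write $\lambda^\bt=(\lambda^{t_1},\lambda^{t_2})$, and let
$$s_\lambda(z)=\#\{\bt\in\bZ^2:|\bt|_\infty\le T,\ \lambda^\bt\in\Gamma_z\}.$$
For $T<r$ the trivial bound for $\sum_zs_\lambda(z)^2$ is $O(T^3)$. We need a power saving over it.

\begin{prop}\label{prop:energy}
For all $T\ge1$,
$$
\frac1N\sum_{\lambda\in\Lambda}\sum_zs_\lambda(z)^2\ll T^{32/11}+\frac{T^4}N .
$$
\end{prop}
\begin{proof}
We always have $s_\lambda(z)\ll T(1+T/r)$. So the values of $z$ which are not good contribute $O(T^2+T^4/N)$. From now on $z$ is good.

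\emph{The case $T\ge N^{11/20}$.} Let $\cC$ be the group of section \ref{sec:family} which contains $\lambda$. If $\Gamma_z$ meets $\cC^2$, then it is defined over $\bF_N$ as a curve in the square of the corresponding torus. By (i), the tame sheaf $\cL_{\chi_1}(x)\otimes\cL_{\chi_2}(y)$ is geometrically nontrivial on $\Gamma_z$ unless $\chi_1=\chi_2=1$. So by Weil's bound, the sum of $\chi_1(x)\chi_2(y)$ over $\Gamma_z\cap\cC^2$ is $O(\sqrt N)$, except for the trivial pair, where it is $O(N)$.

Let $w(t)=\max(0,1-|t|/\lceil2T\rceil)$, and let $F(\theta)=\sum_tw(t)e(t\theta)\ge0$ be the Fej\'er kernel. For $x\in\cC$,
$$\sum_{\lambda^t=x}w(t)=\frac1{|\cC|}\sum_\chi F(\theta_\chi)\chi(x).$$
The coefficient of the trivial character is $O(T/N)$. Taking $x=1$ shows that the sum of all the coefficients is $O(1+T/r)$. Therefore
$$
s_\lambda(z)\ll T^2/N+\sqrt N(1+T/r)^2\ll T^2/N+\sqrt N .
$$
Since $\sum_zs_\lambda(z)\ll T^2$ and $\sqrt N\le T^{10/11}$, this case follows.

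\emph{The case $T<N^{11/20}$.} Now $\bt\mapsto\lambda^\bt$ is injective on the square $|\bt|_\infty\le T$.

The quadruples $(\bx_0,\dots,\bx_3)\in\Omega^4$ on which $\Phi$ takes a common value form a variety of dimension at most $5$ and of bounded degree. Its image under
$$(\bx_0,\dots,\bx_3)\mapsto(\bx_1/\bx_0,\ \bx_2/\bx_0,\ \bx_3/\bx_0)\in\Gm^6$$
therefore lies in the zero set of a nonzero polynomial $\Delta$ of bounded degree. Note that $\Delta$ does not depend on $\lambda$.

Put $J=\lceil T^{6/11}\rceil$, and cut the square into $O(T^2/J^2)$ cells of side at most $J$. Consider quadruples $\bt_0,\dots,\bt_3$ in one cell such that the points $\bx_i=\lambda^{\bt_i}$ lie on one good curve $\Gamma_z$. Put $\bj_i=\bt_i-\bt_0$ and $\bj=(\bj_1,\bj_2,\bj_3)\in\bZ^6$. Call the quadruple \emph{regular} if
\begin{enumerate}
\item $\bG(\bx_0),\bG(\bx_1),\bG(\bx_2)$ are not collinear, and
\item $\mathbf m\cdot\bj\ne0$ for every $\mathbf m=(\mathbf m_1,\mathbf m_2,\mathbf m_3)\in\bZ^6$ with $0<|\mathbf m|_\infty\le\deg\Delta$.
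\end{enumerate}
Let $\mathcal N_\lambda$ be the total number of regular quadruples.

Suppose that a cell contains $s$ vectors $\bt$ with $\lambda^\bt\in\Gamma_z$. We claim that only $O(s^3)$ of the $s^4$ quadruples are irregular. By (ii) and B\'ezout's theorem, $\bG$ maps only $O(1)$ points of $\Gamma_z$ into any given line, and in particular to any given point. This deals with (1). A relation in (2) with $\mathbf m_i\ne0$ determines $\bx_i^{\mathbf m_i}$ once the other three vectors are chosen. By (i) this monomial is not constant on $\Gamma_z$, so there are $O(1)$ choices for $\bx_i$. The claim follows.

Hence there are at least $s^2$ regular quadruples as soon as $s$ exceeds an absolute constant. For smaller $s$ we have $s^2\ll s$. By the Cauchy--Schwarz inequality over the cells,
\begin{equation}\label{eq:cells}
\sum_{z\ \rm good}s_\lambda(z)^2\ll\frac{T^2}{J^2}\sum_{z\ \rm good}\ \sum_{\rm cells}s^2\ll\frac{T^2}{J^2}(T^2+\mathcal N_\lambda).
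\end{equation}

We now count regular quadruples by choosing $\bj$ first, in $O(J^6)$ ways. By (2), distinct monomials of $\Delta$ give distinct powers of $X$ in $\Delta(X^{\bj})$. So this Laurent polynomial is nonzero and has $O(J)$ roots, and $\lambda$ is one of them. Given $\bj$ and $\lambda$, the point $\bx_0$ solves the system
$$\Phi(\bx\lambda^{\bj_1})=\Phi(\bx),\qquad\Phi(\bx\lambda^{\bj_2})=\Phi(\bx).$$
Its logarithmic Jacobian at $\bx_0$ is $\det\big(\bG(\bx_1)-\bG(\bx_0),\,\bG(\bx_2)-\bG(\bx_0)\big)$, which is nonzero by (1). So $\bx_0$ is an isolated solution, and by B\'ezout's theorem there are $O(1)$ of these. Thus
$$\sum_{\lambda\in\Lambda}\mathcal N_\lambda\ll J^7\ll T^2\,T^{20/11}\le T^2N .$$
Averaging \eqref{eq:cells} over $\lambda$ gives the bound $T^4/J^2\le T^{32/11}$.
\end{proof}

\subsection{The third moment}
Truncate $f$ to $|n|<N^{1/4}$. For $L<2r$, by \eqref{eq:norms}, this changes $\int S^3$ by $O(1/N)$ uniformly in $A$.

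Suppose first that $N^{3/4}<L<2r$. For a given $n$ with $0<|n|<N^{1/4}$, the probability that $Q(n)\equiv0\pmod N$ is $O(1/N)$, by Lemma \ref{lem:quadric}. So outside a set of probability $O(N^{-1/2})$ all these $Q(n)$ are nonzero modulo $N$. Then \eqref{eq:spectral} holds, with coefficients of $\ell^1$-norm $O_{f,h}(\sqrt H)$. All mixed third moments of the $X_{a,\chi}$ vanish. So Theorem \ref{thm:indep} gives $\int S^3\ll_{f,h}N/L^{3/2}\le L^{-1/6}$, which suffices.

Now let $L\le N^{3/4}$. By the divisor bound, the probability that $r<N^{3/4}$ is $O(N^{-1/5})$. Let $\bE'$ denote expectation restricted to the event $r\ge N^{3/4}$. By Chebyshev's inequality it suffices to prove that $\bE'|\int S^3|^2\ll L^{-1/11}$.

The coefficients in \eqref{eq:fourier} lie in $\ell^{3/2}$, so that series converges in $L^3$. By \eqref{eq:trace}, $\int S^3$ is therefore a linear combination, with coefficients of bounded $\ell^1$-norm, of the sums
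$$
M=L^{-3/2}\sum_{\lambda^\bt\in\Omega}W(\bt)\,e_N\Big(\sum_{i=1}^3Q(n^{(i)})\rho_{t_i}\Big),\qquad W(\bt)=\prod_{i=1}^3\hat h(t_i/L).
$$
Here $t_3=-t_1-t_2$ and $0<|n^{(i)}|<N^{1/4}$. So it is enough to show that $\bE'|M|^2\ll L^{-1/11}$ uniformly. By Young's inequality, $\sum_\bt|W(\bt)|\ll L^2$.

Expand $|M|^2$ and average over the matrices of a given trace. For each pair $\bt,\bt'$ the phase is a linear functional of $Q$. By Lemma \ref{lem:quadric}, the pairs for which it is nonzero contribute $O(L/N)$. If it is zero, we evaluate it at the form $n_1^2+n_2^2$. This gives $\Phi(\lambda^\bt)=\Phi(\lambda^{\bt'})$, with $\nu_i=|n^{(i)}|^2$. These $\nu_i$ and their sum lie strictly between $0$ and $N$. Hence
$$
\bE'|M|^2\ll\frac LN+\frac{\|W\|_*^2}{L^3},\qquad
\|W\|_*^2=\frac1N\sum_{\lambda\in\Lambda}\sum_z\Big(\sum_{\lambda^\bt\in\Gamma_z}|W(\bt)|\Big)^2 .
$$

The quantity $\|\cdot\|_*$ satisfies the triangle inequality. By Young's inequality, the part of $W$ with $|\bt|_\infty>N^6$ has $\ell^1$-norm $O(L^{7/3}N^{-2})=O(1)$. Split the rest into the square $|\bt|_\infty\le L$ and the shells $T/2<|\bt|_\infty\le T$, with $T=2^iL$. On such a shell two of the three $|t_i|$ exceed $T/4$, so $W\ll(L/T)^2$. Proposition \ref{prop:energy} gives
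$$
\|W\|_*\ll1+\sum_{T=2^iL\le2N^6}\frac{L^2}{T^2}\Big(T^{16/11}+\frac{T^2}{\sqrt N}\Big)\ll L^{16/11}+\frac{L^2\log N}{\sqrt N}.
$$
Thus $\bE'|M|^2\ll L^{-1/11}+L(\log N)^2/N\ll L^{-1/11}$. \qed

\section{Fluctuations in wide windows}
\subsection{A criterion}
Let $c$ be a fixed, finitely supported real function on $\bZ^d\setminus\{0\}$. Consider a sequence of probability spaces. Each comes with numbers $L_0\le L_1$, where $L_0\to\infty$, and with random variables $z_t(\nu)$ such that $|z_t(\nu)|\le1$ and $z_{-t}(\nu)=\overline{z_t(\nu)}$. Put
$$
S_L(\theta)=L^{-1/2}\sum_t\hat h(t/L)e(t\theta)\sum_\nu c(\nu)z_t(\nu).
$$
To a tuple $(t_i,\nu_i)_{i\le k}$ with all $t_i\neq0$ attach the vectors
$$a_\tau=\sum_{|t_i|=\tau}\sgn(t_i)\nu_i\qquad(\tau\ge1).$$
Call the tuple \emph{balanced} if all the $a_\tau$ vanish.

\begin{lem}\label{lem:SZ}
Suppose that for all fixed $k$, $K$ and $\nu_1,\dots,\nu_k$,
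\begin{equation}\label{eq:hyp}
\bE\prod_{i=1}^kz_{t_i}(\nu_i)=\mathbf 1_{\rm balanced}+O(L^{-k}),
\end{equation}
uniformly for $L_0\le L\le L_1$ and $L/K\le|t_i|\le KL$. Then the supremum over $L\in[L_0,L_1]$ of the L\'evy distance between the law of $\theta\mapsto S_L(\theta)$ and the centered Gaussian of variance $\|c\|_2^2$ tends to zero in probability.
\end{lem}
\begin{proof}
Let $S_{L,K}$ be the part of $S_L$ with $L/K\le|t|\le KL$. By Parseval's identity, $\|S_L-S_{L,K}\|_2^2\ll1/K+1/L$. Put
$$M_k=\int_0^1S_{L,K}^k\,d\theta,\qquad\sigma_K^2=\|c\|_2^2\int_{1/K\le|y|\le K}|\hat h(y)|^2\,dy.$$
By \eqref{eq:hyp}, up to $O(1/L)$, the expectation $\bE M_k$ is $L^{-k/2}$ times a sum of bounded terms over the balanced tuples with $\sum t_i=0$.

In a balanced tuple each value $|t_i|$ occurs at least twice. Tuples with fewer than $k/2$ distinct values contribute $O(L^{-1/2})$. In the other tuples the indices fall into pairs with equal $|t_i|$. If some pair has $t_i=t_j$, then $\sum t_i=0$ is a nontrivial relation between the $k/2$ values, and such tuples contribute $O(1/L)$. In the remaining tuples each pair has $t_i=-t_j$, and hence $\nu_i=\nu_j$. Approximating Riemann sums by integrals, we get
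$$\bE M_k=m_k\sigma_K^k+O(L^{-1/2}),$$
where $m_k$ is the number of pairings of $k$ objects.

The same argument applies to $\bE M_k^2$. There we have $2k$ indices and one linear relation for each half. A pair joining the two halves makes the relations nontrivial, so only pairings within the halves survive. It follows that
$$\bE(M_k-m_k\sigma_K^k)^2\ll L^{-1/2}.$$

Fix $\delta>0$ and sum this over the values $L=(1+\delta)^iL_0\le L_1$. The sum tends to zero. By the method of moments, with probability $1-o(1)$ the law of $S_{L,K}$ is within $o(1)$ of the Gaussian of variance $\sigma_K^2$ for all these $L$. For $1\le s\le1+\delta$, Parseval's identity gives
$$\|S_L-S_{sL}\|_2\ll\|h-\sqrt s\,h(s\,\cdot)\|_2,$$
which tends to zero with $\delta$. Now let $\delta\to0$ and $K\to\infty$.
\end{proof}

In the next two proofs we may assume that $f$ is a trigonometric polynomial, by the first bound in \eqref{eq:norms}. The sign $\eps$ in \eqref{eq:trace} is harmless, since the Gaussian is symmetric.

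\subsection{Proof of Theorem \ref{thm:typical}(b)}
Take $d=3$. For $\nu=(n_1^2,n_1n_2,n_2^2)$ put $c(\nu)=(-1)^{n_1n_2}(\hat f(n)+\hat f(-n))$, and write $Q(n)=\langle Q,\nu\rangle$. Let $z_t(\nu)=e_N(\langle Q,\nu\rangle\rho_t)$ if $r\nmid t$, and $z_t(\nu)=0$ otherwise. Then $S=\eps S_L$ for large $N$, and $\|c\|_2^2$ is the stated variance.

The probability that $r\le KL$ is $O(L^2/N)$. When $r>KL$, the product in \eqref{eq:hyp} equals
$$e_N\Big(\kappa\Big\langle Q,\sum_\tau a_\tau R(\lambda^\tau)\Big\rangle\Big).$$
This is $1$ for a balanced tuple. For an unbalanced tuple let $\tau_0$ be the largest $\tau$ with $a_\tau\ne0$. For large $N$ we have $\tau_0<N$ and $a_{\tau_0}\not\equiv0\pmod N$. So the function $\sum_\tau a_\tau R(X^\tau)$ has a pole at a primitive $\tau_0$-th root of unity. It is therefore nonzero, and it vanishes for only $O(L)$ values of $\lambda$. For the other values, Lemma \ref{lem:quadric} gives a mean of $O(1/N)$.

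So \eqref{eq:hyp} holds with error $O(L^2/N)$, which is $O(L^{-k})$ because $L=N^{o(1)}$. Apply Lemma \ref{lem:SZ} with $L_0=L_1=L$. \qed

\subsection{Proof of Theorem \ref{thm:fixed}(a)}
In the rest of this section, $\lambda$ denotes the real eigenvalue of $A$ with $|\lambda|>1$. Then \eqref{eq:rho} defines a quadratic irrational $\kappa$ and rational numbers $\rho_t$, whose reductions modulo $N$ appear in \eqref{eq:trace}. The denominator of $\rho_t$ divides $2(\tr A^t-2)$, and
\begin{equation}\label{eq:real}
\rho_t=-\kappa\Big(1+\frac2{\lambda^t-1}\Big).
\end{equation}

Take as probability space the primes $N\in(\sqrt x,x]$, weighted by $\log N$. Let $L_0$ and $L_1$ be the least and greatest values of $L(N)$ there, so that $L_0\to\infty$ and $L_1=o(\log x)$. Take $d=1$ and $c=f^\sharp$. Let $z_t(\nu)=e_N(\nu\rho_t)$ if $r\nmid t$, and $z_t(\nu)=0$ otherwise.

For $0<t\le KL_1$ and large $x$ we have $0<|\tr A^t-2|<N$, so $r>KL_1$. Thus the product in \eqref{eq:hyp} is $1$ for a balanced tuple.

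For an unbalanced tuple write $\sum_\tau a_\tau\rho_\tau=u/v$ in lowest terms, with $v\ge1$. Then $v=x^{o(1)}$ and $u\ll v$. We claim that $v\gg|\lambda|^{L/2K}$. By \eqref{eq:real},
$$u/v=-\kappa\sum_\tau a_\tau+O(|\lambda|^{-L/K}).$$
If $\sum a_\tau\ne0$, the claim follows from Liouville's inequality for quadratic irrationals. If $\sum a_\tau=0$, it is enough to show that $u\neq0$, that is, that $\sum a_\tau/(\lambda^\tau-1)\ne0$. Let $\tau_0$ be the largest $\tau$ with $a_\tau\ne0$. Since $\tau_0$ is large, the primitive divisor theorem \cite{Sch} gives a prime ideal of $\mathbb Q(\lambda)$ modulo which $\lambda$ has order exactly $\tau_0$. Its norm exceeds $\tau_0$, so it does not divide the bounded integer $a_{\tau_0}$. At this ideal the term $\tau=\tau_0$ is the only one of negative valuation. This proves the claim.

By reciprocity, the product in \eqref{eq:hyp} is
$$e(u\bar v/N)=e(-u\bar N/v)+O(1/N),$$
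where bars denote inverses modulo the denominators. Expand $e(-u\bar N/v)$ in Dirichlet characters modulo $v$. The coefficients are Gauss sums divided by $\varphi(v)$, so they are at most $\sqrt v/\varphi(v)\ll v^{-1/3}$. The sum
$$\sum_{\chi\bmod v}\Big|\sum_{\sqrt x<N\le x}\chi(N)\log N\Big|$$
is $O(x)$ for $v\le(\log x)^{48}$, by the Siegel--Walfisz theorem. It is $O(x\log^4x)$ for $v\le x^{1/6}$, by Vaughan's mean value theorem \cite[Ch.~22 and 28]{Da}. In either case it is $O(xv^{1/12})$.

So the expectation in \eqref{eq:hyp} is $O(v^{-1/4}+x^{-1/2})=O(L^{-k})$. By Lemma \ref{lem:SZ}, the law of $S$ is within $o(1)$ of the Gaussian for all but $o(\pi(x))$ primes $N\le x$. A diagonal argument gives a set of density one. \qed

\subsection{Proof of Theorem \ref{thm:fixed}(b)}
For $T\ge2$ put $B_T=\prod_{t=1}^T2|\tr A^t-2|$, and let $N$ be the least prime congruent to $1$ modulo $B_T$. It is split, since $4D\mid B_T$, and it has $r>T$. By Linnik's theorem, $\log N\ll\log B_T\ll T^2$. So $L=o(T)$ along these primes.

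For $0<t\le T$, the number $(1-N)\rho_t$ is an integer congruent to $\rho_t$ modulo $N$. By \eqref{eq:real},
$$
e_N(\nu\rho_t)=e(-\nu\rho_t+\nu\rho_t/N)=e(\nu\kappa)+O\big(|\nu|(|\lambda|^{-t}+1/N)\big).
$$
Hence $b_t=\overline{b_{-t}}=\gamma+O(|\lambda|^{-t}+1/N)$, where $\gamma=\sum_\nu f^\sharp(\nu)e(\nu\kappa)$. Fix $K$. By \eqref{eq:fourier} and Parseval's identity, $S$ is within $O(K^{-1/2})+o(1)$ in $L^2$ of
$$
2\operatorname{Re}\Big(\frac\gamma{\sqrt L}\sum_{0<t\le KL}\hat h(t/L)e(t\theta)\Big).
$$
By partial summation this is $O(KL^{-1/2}/|\sin\pi\theta|)$, which tends to zero for $\theta\notin\bZ$. Now let $K\to\infty$. \qed

\section{Discussion}\label{sec:disc}
\subsection{The range of the Gaussian law}
For a set $\mathcal B$ of characters of $\cC$ put
$$S_{\mathcal B}(\chi)=|\mathcal B|^{-1/2}\sum_{\chi'\in\mathcal B}Y(1,\chi'\chi).$$
By \eqref{eq:spectral}, this is the analogue over $\bF_q$ of a window sum with $H=|\mathcal B|$. A subgroup $\mathcal B$ corresponds to a window containing one eigenspace. By Theorem \ref{thm:indep} and the method of moments, $S_{\mathcal B}$ is asymptotically Gaussian whenever $|\mathcal B|\to\infty$ and $|\mathcal B|=q^{o(1)}$. The next result shows that $q^{o(1)}$ cannot be replaced by $q^\delta$ for any $\delta>0$.

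\begin{prop}
Let $n$ be odd, and let $q=p^n$ with $p$ an odd prime. Take $\eps=\kappa=1$ and $\psi=e_p\circ\operatorname{Tr}$. Let $\mathcal B$ be the subgroup of characters of order dividing $p-1$. Then $|S_{\mathcal B}(\chi)|\le n2^{n-1}$ for every $\chi$. In particular, $S_{\mathcal B}$ does not tend to the standard Gaussian as $p\to\infty$.
\end{prop}
\begin{proof}
By orthogonality,
$$S_{\mathcal B}(\chi)=-\frac{\sqrt{p-1}}{p^{n/2}}\sum_{\operatorname{Norm}x=1,\ x\ne1}\chi(x)\psi(R(x)).$$
We use Weil restriction, as Deligne does for Kloosterman sums over \'etale algebras. The sum runs over the $\bF_p$-points of the norm one hypersurface in $\operatorname{Res}_{\bF_q/\bF_p}(\Gm\setminus\{1\})$. Geometrically this variety is $\{x_1\cdots x_n=1,\ x_i\ne1\}$, and the sheaf is $\bigotimes_i\cL_{\chi_i}(x_i)\otimes\cL_{\psi(R(x_i))}$, where the $\chi_i$ are powers of $\chi$.

Its group $H^j_c$ is therefore the stalk at $1$ of $\mathcal H^{j-n}(\cK)$, with $\cK$ as in the proof of Theorem \ref{thm:indep} and $k=n$. Since $n$ is odd, $\mu=0$. So only $H^{n-1}_c$ can be nonzero, and it has dimension at most $n2^{n-1}$. By Deligne's theorem the sum is at most $n2^{n-1}p^{(n-1)/2}$ in absolute value.
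\end{proof}

\subsection{Open cases}
By the proposition, an extension of Theorem \ref{thm:gauss} to a Gaussian law for all windows with $L\ge N^{1-\delta}$ would have to distinguish prime fields from general finite fields. For $L=N^{1-\delta}$ and $L=o(r)$, our theorem shows only that the distribution function of $S$ is within $O(\sqrt\delta)+o(1)$ of the Gaussian one. For a single fixed map, the vanishing of the third moment at $L=N^\alpha$ with $0<\alpha\le\frac23$ also remains open.

\appendix
\section{Proof of Lemma \ref{lem:curves}}
As in \cite[\S5]{Ro}, we use the coordinates $u=R(x)$ and $v=R(y)$. Then
$$x=\frac{u-1}{u+1},\qquad y=\frac{v-1}{v+1},\qquad w:=R(xy)=\frac{uv+1}{u+v}.$$
So $\Gamma_z$ is the part of the conic
$$
(\nu_1u+\nu_2v-z)(u+v)=\nu_3(uv+1)
$$
on which $u,v\ne\pm1$ and $u+v\ne0$. The coefficient of $v^2$ is $\nu_2\ne0$, which gives the first assertion.

The determinant of the conic is a nonzero multiple of
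$$z^2+4\nu_1\nu_2-(\nu_1+\nu_2-\nu_3)^2.$$
We exclude its zeros, so that the conic is smooth. On it, $w=(\nu_1u+\nu_2v-z)/\nu_3$ is a regular function. Put
$$
u_0=\frac{z+\nu_3-\nu_2}{\nu_1},\qquad v_0=\frac{z+\nu_3-\nu_1}{\nu_2},\qquad w_0=\frac{\nu_1-\nu_2-z}{\nu_3},
$$
and exclude the $z$ for which $u_0=\pm1$ or $v_0=\pm1$.

The line $u=1$ meets the conic in the two distinct points $(1,v_0)$ and $(1,-1)$, hence transversally. So $x$ has a simple zero at $(1,v_0)$, where $y\ne0,\infty$. In the same way $y$ has a simple zero at $(u_0,1)$, where $x\ne0,\infty$. This proves (i).

Since $xR'(x)=(u^2-1)/2$, we have
$$
2\bG=\big(\nu_1(u^2-1)-\nu_3(w^2-1),\ \ \nu_2(v^2-1)-\nu_3(w^2-1)\big).
$$
At the points $(u_0,1)$, $(1,v_0)$ and $(1,-1)$, the function $w$ takes the values $1$, $1$ and $w_0$. The values of $2\bG$ there are $(\alpha,0)$, $(0,\beta)$ and $(-\gamma,-\gamma)$, where
$$\alpha=\nu_1(u_0^2-1),\qquad\beta=\nu_2(v_0^2-1),\qquad\gamma=\nu_3(w_0^2-1).$$
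If $\bG(\Gamma_z)$ lay in a line, these three values would be collinear, because $\Gamma_z$ is dense in the conic. This would mean that $\alpha\beta+\beta\gamma+\gamma\alpha=0$. But the left side is a polynomial of degree four in $z$, with leading coefficient $(\nu_1+\nu_2+\nu_3)/(\nu_1\nu_2\nu_3)\ne0$. Excluding its roots gives (ii). \qed

\end{document}
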